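# The global structure of torsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowler, Gut, Hatzel, Kawarabayashi, Muzi and Reich introduced torsoids as canonical versions of the bricks and braces of a matching covered graph. They left open the problem of finding a global structure along which the torsoids are arranged. We construct a canonical tree on the torsoids of every finite matching covered graph, and hence of every finite strongly connected digraph. For graphs of any cardinality, we describe all tight cuts and all tight cut decompositions in terms of the torsoids. A countable example shows that the canonical decomposition theorem needs finiteness.

## 1. Introduction

Lovász [4] proved that all tight cut decompositions of a finite matching covered graph give the same list of bricks and braces. Bowler et al. [1] replaced this list by canonical objects inside the graph, the *torsoids*. Their main theorem is the following; the terms are defined in Section 2.

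**Theorem 0** ([1, §7]). *Let $\mathcal C$ be a maximal nested set of tight cuts in a finite or infinite matching covered graph. Every torso of $\mathcal C$ cleaves exactly one torsoid. A noncyclic torsoid is cleaved by exactly one torso of $\mathcal C$, and a cyclic torsoid of length $n$ by exactly $n/2-1$.*

This counts the pieces but does not say how they fit together. The authors of [1] point out that, unlike Tutte's decomposition of 2-connected graphs, their result gives no global structure along which the pieces are arranged.

The best result on this problem that I know of is due to Bowler, Reich and Tao [2]. They solve it for *path-like* graphs without nontrivial even 2-separations, and announce an extension to all path-like graphs. These are particular bipartite graphs with a decomposition into 4-cycles arranged along a path. In a different direction, Lu and Dong [5] characterise the individual tight cuts of a finite graph using barriers and 2-separations.

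We treat all matching covered graphs.

* **Theorem A** arranges the torsoids of every finite graph along a canonical tree of tight cuts and 2-separations. It rests on a uniqueness theorem for uncrossing (Theorem 7).
* **Theorem B** strengthens the count in Theorem 0 to a classification of all tight cuts and all maximal nested sets, in any cardinality.
* **Theorem C** shows that Theorem A fails for countable graphs.

Splitting each vertex of a strongly connected digraph into a matching edge gives a bipartite matching covered graph. Its tight cuts correspond to the directed 1-separations [1, §2.1]. The construction respects isomorphisms, so our results apply to digraphs.

## 2. Definitions and results

### Tight cuts

Throughout, $G$ is a connected graph with vertex set $V$, where $|V|\ge4$, and with a fixed perfect matching $M_0$. Let $\mathcal M$ be the set of perfect matchings having finite symmetric difference with $M_0$. We assume that $G$ is *matching covered*: every edge lies in a member of $\mathcal M$.

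Write $\overline X=V\setminus X$. The cut $\partial X$ has *shores* $X$ and $\overline X$. The set $X$ and the cut $\partial X$ are *tight* if $|M\cap\partial X|=1$ for all $M\in\mathcal M$. A cut is *trivial* if a shore is a singleton. Two cuts are *nested* if they have disjoint shores; otherwise they *cross*. A *decomposition* is a maximal nested set of tight cuts.

A *tight partition* $\mathcal P$ is a partition of $V$ into tight sets. Contracting its classes gives a simple graph $G/\mathcal P$. We call $\mathcal P$ a *torso* if it has at least four classes and $G/\mathcal P$ has only trivial tight cuts. It is a *torso of* a decomposition $\mathcal C$ if $\partial K\in\mathcal C$ for all $K\in\mathcal P$. By Zorn's lemma, every torso is a torso of some decomposition.

### Torsoids

The torsoids of [1] are obtained as follows. Take a tight partition that is either

* a torso whose quotient is not $C_4$, or
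* one whose quotient is a cycle, and which has no proper refinement with this property.

For adjacent classes $P,Q$, take the largest $S\subseteq P\cup Q$ for which $P\cup S$, $P\setminus S$, $Q\cup S$ and $Q\setminus S$ are tight. Assign $S$ to the edge $PQ$, and remove all these sets from the classes.

The result is a *torsoid* $t=(H_t,\varepsilon_t)$. The graph $H_t$ is a copy of the quotient. Its vertices are the reduced classes, which we call the *ports* of $t$. The set assigned to an edge $e$ is $\varepsilon_t(e)$. The ports and the possibly empty sets $\varepsilon_t(e)$ partition $V$. The torsoid is *cyclic* if $H_t$ is a cycle. A torso *cleaves* $t$ if each of its classes contains a port of $t$.

For $x\in V$, put $\pi_t(x)=\{v\}$ if $x$ lies in the port $v$, and $\pi_t(x)=\{u,v\}$ if $x\in\varepsilon_t(uv)$. For a set $I$ of ports, put
$$I^-=\{x:\pi_t(x)\subseteq I\},\qquad I^+=\{x:\pi_t(x)\cap I\neq\emptyset\}.$$
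We write $v^+$ for $\{v\}^+$, and drop the index $t$ when it is clear. An *odd interval* of a cyclic torsoid is a set of an odd number of consecutive ports.

### The canonical tree

Let $G$ be finite. To *uncross* two tight cuts, choose shores $X,Y$ with $|X\cap Y|$ odd, and replace the cuts by $\partial(X\cap Y)$ and $\partial(X\cup Y)$. Equivalently, choose shores with $|X\cap Y|$ even and take $\partial(X\setminus Y)$ and $\partial(Y\setminus X)$. A nested pair is left unchanged.

A nested set of tight cuts containing all trivial cuts is displayed by a unique tree with leaf set $V$ and no node of degree 2. Each inner node gives a tight partition $\mathcal Q$. The graphs $G/\mathcal Q$ are the *parts* of the nested set, and they are 2-connected. For a decomposition, these partitions are its torsos.

We recall Tutte's theorem [7] for a finite 2-connected simple graph $J$. A *hinge* is a separating pair of vertices joined by three internally disjoint paths. A *unit* is a maximal vertex set $B$ no two of whose vertices are separated by a hinge. Its *skeleton* is $J[B]$ with an edge added for each hinge in $B$. Then:

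* every skeleton is a cycle or is 3-connected;
* the incidence graph of units and hinges is a tree, the *Tutte tree*, in which no hinge is a leaf;
* the nodes containing a given vertex of $J$ form a subtree;
* $\sum_B(|B|-2)=|V(J)|-2$, the sum being over all units.

*Canonical* means commuting with isomorphisms.

**Theorem A.** *Let $G$ be finite. Form the multiset containing $\partial v$ for each torsoid $t$ and each port $v$ of $t$. Repeatedly uncross crossing pairs, in any order.*

1. *The process terminates, and its result does not depend on the order. Let $\mathcal C^*$ be the resulting nested set together with all trivial cuts.*
2. *There is a canonical bijection $t\mapsto B_t$ from the torsoids of $G$ to the units of the parts of $\mathcal C^*$. Each port of $t$ lies in a vertex of $B_t$, and this defines an isomorphism from $H_t$ to the skeleton of $B_t$.*
3. *The Tutte trees of the parts can be joined canonically into one tree, using one new edge for each nontrivial cut of $\mathcal C^*$. Its nodes are the torsoids of $G$, each occurring once, and the hinges of the parts.*

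### All decompositions

Now let $G$ be arbitrary. A *tiling* chooses a decomposition of $H_t$ for each torsoid $t$. The torsos of the chosen decomposition are the *tiles* of $t$, and the classes of a tile are its *sides*. Thus a noncyclic torsoid has one tile, whose sides are single ports. A cyclic torsoid of length $n$ has $n/2-1$ tiles, each consisting of four odd intervals. The choice in that case is a quadrangulation of an $n$-gon.

An *arrangement* is a tiling together with, for each tile $q$, a map $\varphi_q$ that assigns a side of $q$ to every vertex of $G$ and to every other tile. We require, for all $x\in V$ and all tiles $q$:

* **(A1)** $x\in\varphi_q(x)^+$;
* **(A2)** for every tile $r\ne q$, we have $\varphi_q(x)=\varphi_q(r)$ or $\varphi_r(x)=\varphi_r(q)$.

Think of $\varphi_q$ as giving directions from $q$ in a tree. Let $\mathcal P_q$ be the partition of $V$ into the sets $K(q,I)=\{x\in V:\varphi_q(x)=I\}$. We do not assume that these sets are tight.

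**Theorem B.** *Let $G$ be finite or infinite.*

1. *A nonempty proper subset $X$ of $V$ is tight if and only if every torsoid $t$ satisfies one of the following:*
   * *$X$ or $\overline X$ lies in $v^+$ for some port $v$;*
   * *$t$ is cyclic and $I^-\subseteq X\subseteq I^+$ for some odd interval $I$.*
2. *For every arrangement there is exactly one decomposition whose torsos are the partitions $\mathcal P_q$. This is a bijection from arrangements to decompositions.*
3. *If $G$ is finite, its decompositions correspond bijectively to the following trees. The leaves are the vertices of $G$, and the inner nodes are the tiles of a tiling. The edges at each tile are labelled bijectively by its sides. The path from any tile to any leaf $x$ starts with a side $I$ such that $x\in I^+$.*

**Theorem C.** *There is a countable 3-connected bipartite matching covered graph that has nontrivial tight cuts, and in which every nontrivial tight cut crosses its image under some automorphism. The automorphisms can be chosen to preserve $M_0$ and the colour classes.*

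In this graph, the only part that a canonical nested set can produce is the graph itself. Its only unit is not isomorphic to any $H_t$ in the manner of Theorem A(2).

The tree in Theorem A does not display every tight cut; Theorem B describes them all. Section 7 shows that the tight cuts can encode an arbitrary partial order.

## 3. Quoted facts

Call $X$ *odd* or *even* if $|M\cap\partial X|$ is finite and odd or even, respectively. This does not depend on $M\in\mathcal M$, and for finite $G$ it is the parity of $|X|$. Finite Boolean combinations of tight sets have a parity, and parity is additive on disjoint sets [1, §3]. Besides Theorem 0, we use the following results of [1].

**(F1)** ([1, §4.1]; for finite graphs [3].) Let $X,Y$ be tight. If $X\cap Y$ is odd, then $X\cap Y$ and $X\cup Y$ are tight, and no edge joins $X\setminus Y$ to $Y\setminus X$. Consequently, if $X\cap Y$ is even, then $X\setminus Y$ and $Y\setminus X$ are tight, and no edge joins $X\cap Y$ to $\overline{X\cup Y}$.

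**(F2)** ([1, §§2, 4.1].) Tight sets induce connected subgraphs. If a nonempty family of tight sets has tight pairwise unions, its union is tight or is $V$. For a tight partition $\mathcal P$, the graph $G/\mathcal P$ is matching covered, and a set of classes is tight in it if and only if its union is tight in $G$.

**(F3)** ([1, §5].) Adding each $\varepsilon(uv)$ to one of $u,v$ gives a tight partition with quotient $H_t$. In particular, $v$ and $v\cup\varepsilon(vw)$ are tight, as are $I^-$ and $I^+$ for odd intervals $I$. Every edge of $G$ has both ends in $u\cup\varepsilon(uv)\cup v$ for some $uv\in E(H_t)$. For every $uv\in E(H_t)$, some edge joins $u\cup\varepsilon(uv)$ to $v$.

**(F4)** ([1, §6].) For each torsoid $t$, each tight cut has a shore $X$ of one of three kinds:

* $X\subseteq\varepsilon(e)$ for an edge $e$;
* $X\subseteq v^+$ for a port $v$, with $X\cap v$ odd and every $X\cap\varepsilon(e)$ even;
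* $t$ is cyclic, $I^-\subseteq X\subseteq I^+$ for an odd interval with $3\le|I|\le|V(H_t)|-3$, and every $X\cap\varepsilon(e)$ is even.

**(F5)** ([1, §7].) Let a torso $\mathcal P$ cleave $t$, and let $I_K$ be the set of ports contained in $K\in\mathcal P$. Then $I_K^-\subseteq K\subseteq I_K^+$, and every $K\cap\varepsilon(e)$ is even. For each decomposition $\mathcal C$, the map $\mathcal P\mapsto\{I_K:K\in\mathcal P\}$ is a bijection from the torsos of $\mathcal C$ cleaving $t$ to the torsos of a decomposition of $H_t$.

## 4. Proof of Theorem B

In this section $G$ may be infinite.

**Lemma 1.** *Let $\mathcal C$ be a decomposition.*

(a) *If $\mathcal P$ is a torso of $\mathcal C$, every cut of $\mathcal C$ has a shore inside a class of $\mathcal P$.*

(b) *For distinct torsos $\mathcal P,\mathcal P'$ of $\mathcal C$, there is a unique pair $K\in\mathcal P$, $K'\in\mathcal P'$ with $K\cup K'=V$.*

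(c) *Any three distinct vertices lie in distinct classes of some torso of $\mathcal C$.*

(d) *$\mathcal C$ is determined by its set of torsos.*

*Proof.* (a) If both shores meet a class $K$, nestedness puts one of them inside $K$. Otherwise the shores are unions of classes, and one is a single class by (F2).

(b) If there is no such pair, then (a) shows that $\mathcal P'$ refines $\mathcal P$, and that $\mathcal P$ refines $\mathcal P'$. This is impossible. Given two pairs $(K_1,K_1')$ and $(K_2,K_2')$, any class of $\mathcal P'$ other than $K_1',K_2'$ lies in $K_1\cap K_2$. So $K_1=K_2$, and symmetrically $K_1'=K_2'$.

(c) Let $x\in V$ and $\emptyset\ne F\subseteq V\setminus\{x\}$. The shores of $\mathcal C$ that contain $x$ and avoid $F$ form a nonempty chain. Its union $N(x,F)$ is tight by (F2). It is also nested with every $\partial Z\in\mathcal C$: either some member of the chain contains a shore of $\partial Z$, or all members lie in the shore containing $x$. Hence $N(x,F)$ is a shore of $\mathcal C$.

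Given $a,b,c$, put $P=N(a,\{b,c\})$ and $Q=N(b,\{a,c\})$. These are disjoint by nestedness. Together with the sets $N(x,P\cup Q)$ for $x\notin P\cup Q$, they form a tight partition $\mathcal P$ separating $a,b,c$. It has at least four classes, since $\overline{P\cup Q}$ is even and nonempty.

Every cut of $\mathcal C$ has a shore $Y$ containing at most one of $a,b,c$. If $a\in Y$ then $Y\subseteq P$, and if $b\in Y$ then $Y\subseteq Q$. Otherwise nestedness puts $Y$ inside $P$, $Q$ or $\overline{P\cup Q}$. In each case $Y$ lies in a class of $\mathcal P$. So if $Z$ is a tight union of classes, then $\partial Z$ is nested with $\mathcal C$ and thus belongs to $\mathcal C$. Hence $Z$ or $\overline Z$ is a single class, and $\mathcal P$ is a torso.

(d) We show that each tight cut $\partial Y\notin\mathcal C$ crosses $\partial K$ for some class $K$ of a torso of $\mathcal C$. It crosses some $\partial X\in\mathcal C$. Apply (c) to vertices $a\in X\cap Y$, $b\in Y\setminus X$ and $c\in X\setminus Y$. By (a), $\overline X$ lies in the class $K$ containing $b$. As $K$ avoids $a$ and $c$, the cut $\partial K$ crosses $\partial Y$. ∎

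The next lemma says that any two edges of a perfect matching are kept apart by a single torsoid.

**Lemma 2.** *Let $ab$ and $cd$ be distinct edges of some $M\in\mathcal M$. There are a torsoid $t$ and an edge $uv$ of $H_t$ such that $\pi(a),\pi(b)\subseteq\{u,v\}$, while $\pi(c)$ and $\pi(d)$ avoid $\{u,v\}$.*

*If $t$ is cyclic, then moreover $\pi(c),\pi(d)\subseteq\{w,z\}$ for an edge $wz$ such that both components of $H_t-uv-wz$ have an even number of vertices.*

*Proof.* Let $L$ be the family of tight sets containing $a$ but not $b$. By (F1) and the edge $ab$, any two members have odd intersection. By (F2), applied also to complements, $L$ is closed under nonempty unions and intersections. Each member contains both or neither of $c,d$, since its cut already contains the edge $ab$ of $M$.

Note that $\{a\}$ and $V\setminus\{b\}$ lie in $L$. Let $R$ be the smallest member containing $c$. Let $P$ be the largest member that lies in $R$ and avoids $c$. Then no member of $L$ lies strictly between $P$ and $R$. Put $Q=\overline R$ and $S=R\setminus P$, so that $c,d\in S$.

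Take a decomposition containing $\partial P$ and $\partial Q$, and a torso $\mathcal P$ of it separating $a,b,c$. By Lemma 1(a), the classes of $a$ and $b$ contain $P$ and $Q$, respectively. By the choice of $R$ and then of $P$, they equal $P$ and $Q$. Let $t$ be the torsoid cleaved by $\mathcal P$. By (F3) and (F5), we have $\pi(a),\pi(b)\subseteq\{u,v\}$ for an edge $uv$ with $u\in I_P$ and $v\in I_Q$.

Suppose that $x\in S\cap I_P^+$, and let $K\subseteq S$ be the class of $x$. Then $x\in\varepsilon(pk)$ for some $p\in I_P$ and $k\in I_K$, and $\varepsilon(pk)\subseteq P\cup K$. The tight sets $P$ and $p\cup\varepsilon(pk)$ have odd intersection by (F5). Their union is a member of $L$ between $P$ and $R$ that contains $x$ and avoids $k$. This is a contradiction.

So $S$ avoids $I_P^+$, and symmetrically it avoids $I_Q^+$. Hence $\pi(c)$ and $\pi(d)$ avoid $I_P\cup I_Q$.

Now let $t$ be cyclic. The ports outside the adjacent odd intervals $I_P,I_Q$ form a nonempty interval of even size. Let $w,z$ be its first two ports, starting next to $I_P$, and put $I=I_P\cup\{w,z\}$. The tight set $I^-$ avoids $Q$ and has odd intersection with $P$, by (F5). Therefore $P\cup I^-$ belongs to $L$ and must equal $R$. So $w,z$ are the only ports outside $I_P\cup I_Q$. The components of $H_t-uv-wz$ have vertex sets $I_P\cup\{w\}$ and $I_Q\cup\{z\}$, as required. ∎

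**Lemma 3.** *A nonempty proper subset $X$ of $V$ is tight if every torsoid $t$ satisfies one of the following:*

(i) *$X$ or $\overline X$ lies in some $v^+$;*

(ii) *$t$ is cyclic, and for some odd interval $I$, each of $I^+$ and $(V(H_t)\setminus I)^+$ contains $X$ or $\overline X$.*

*Proof.* Suppose some $M\in\mathcal M$ contains distinct edges $ab,cd$ with $a,c\in X$ and $b,d\notin X$. Take $t$ from Lemma 2. Since $\pi(a)\cap\pi(c)=\pi(b)\cap\pi(d)=\emptyset$, condition (i) fails. So (ii) holds. Let $f,f'$ be the two edges of $H_t$ leaving $I$.

If the two sets in (ii) contain different shores, then each of $\pi(a)\cup\pi(b)$ and $\pi(c)\cup\pi(d)$ meets both $I$ and its complement. If they contain the same shore, that shore lies in $\varepsilon(f)\cup\varepsilon(f')$ and contains an end of each of $ab$ and $cd$. In both cases $\{uv,wz\}=\{f,f'\}$. By Lemma 2, $|I|$ is then even, a contradiction.

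Thus every $M\in\mathcal M$ has at most one edge in $\partial X$. Some $M$ has one, since $G$ is connected and matching covered. Hence $X$ is odd, and so it is tight. ∎

*Proof of Theorem B.* Part (1) follows from (F4) and Lemma 3.

For (2), fix an arrangement. By (A1), $I^-\subseteq K(q,I)\subseteq I^+$. In particular, $X=K(q,I)$ is a nonempty proper subset of $V$.

Let $r\neq q$ be a tile. By (A2), the set $K(r,\varphi_r(q))$ contains $X$ if $I\ne\varphi_q(r)$, and contains $\overline X$ if $I=\varphi_q(r)$. So all the cuts $\partial K(q,I)$ are pairwise nested. Moreover, every tile $r$, including $q$, has a side $J_r$ such that $J_r^+$ contains $X$ or $\overline X$.

The finitely many tiles of a torsoid $t$ are the inner nodes of a tree whose leaves are the ports of $t$. Let each tile $r$ point along the edge given by $J_r$. Either some tile points to a leaf, or two adjacent tiles point to each other. These cases give (i) and (ii) of Lemma 3, respectively. So $X$ is tight.

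Next, $G/\mathcal P_q$ has no nontrivial tight cut. If $q$ belongs to a cyclic torsoid, this is because the quotient has four vertices. If $q$ belongs to a noncyclic torsoid, both shores of such a cut would contain two ports, contrary to (F4).

Extend the cuts $\partial K(q,I)$ to a decomposition $\mathcal C$. The tiles of $t$ give distinct torsos of $\mathcal C$ cleaving $t$. By the count in Theorem 0, the $\mathcal P_q$ are all the torsos of $\mathcal C$. By Lemma 1(d), $\mathcal C$ is unique.

The arrangement can be recovered from $\mathcal C$. Each torso determines the torsoid it cleaves, its tile $q$, and the values of $\varphi_q$ on $V$. Condition (A2) says precisely that
$$K(q,\varphi_q(r))\cup K(r,\varphi_r(q))=V,$$
so Lemma 1(b) determines the remaining values. Conversely, for any decomposition, this recipe gives a tiling and (A1) by (F5), and gives (A2) by Lemma 1(b). This proves (2).

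For (3), directions in a tree satisfy (A2). So each tree as in (3) gives an arrangement, and it is the tree displaying the associated decomposition. Conversely, the tree displaying a decomposition has the stated form by (F5). ∎

## 5. Unique uncrossing

In Sections 5 and 6, $G$ is finite.

A tight set is *$t$-small* if it meets at most one port of $t$. It is *$t$-big* if its complement is $t$-small. By (F4), the $t$-small sets are exactly the tight sets of the first two kinds listed there. Every other tight set contains at least three ports.

**Lemma 4.** *Let $X,Y$ be $t$-small, and let $v$ be a port of $t$.*

(a) *If $X\cap Y$ is odd, then $X\cup Y$ is $t$-small.*

(b) *If $X$ and $Y$ both meet $v$, then each of $X\cap Y$, $X\setminus Y$, $Y\setminus X$ that is odd meets $v$.*

(c) *If $X$ meets $v$ and $Y\supseteq v$, then $X\cap Y$ is odd.*

*Proof.* (a) The union is tight and meets at most two ports.

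(b) Suppose that one of these sets is odd and avoids $v$. It is tight and lies in $v^+$, so it lies in some $\varepsilon(vw)$. The sets $A=X\cap\varepsilon(vw)$ and $B=Y\cap\varepsilon(vw)$ are even. One of $A\cap B$, $A\setminus B$, $B\setminus A$ is odd, so $A\cap B$ is odd.

Two applications of (F1) show that $v\cup A=(X\cup v)\cap(v\cup\varepsilon(vw))$ is tight. Likewise $v\cup B$ is tight. Their intersection is even, so by (F1) no edge goes from $v$ to the outside of $v\cup\varepsilon(vw)$. But $v$ has a second neighbour in $H_t$, and (F3) gives such an edge.

(c) Otherwise $X\setminus Y$ is odd and avoids $v$, contrary to (b). ∎

Call a tight cut, and each of its shores, *plain* if the cut has a $t$-small shore for every torsoid $t$. Trivial cuts are plain.

**Lemma 5.** *Uncrossing two plain cuts gives two plain cuts.*

*Proof.* Given $t$, choose $t$-small shores $X,Y$. The new cuts have shores $X\cap Y$ and $X\cup Y$, or $X\setminus Y$ and $Y\setminus X$. These are $t$-small, by Lemma 4(a) in the case of the union. ∎

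**Lemma 6.** *Every port is plain.*

*Proof.* Let $v$ be a port of $t$, and suppose that $\partial v$ has no $s$-small shore. Then $\partial v$ is of the third kind in (F4) for $s$. List the ports of $s$ cyclically as $w_1,\dots,w_n$, so that those inside $v$ are $w_1,\dots,w_m$. Here $m$ is odd and $3\le m\le n-3$. With respect to $s$, put
$$Y=\{w_m,\dots,w_{n-1}\}^+,\qquad Z=\{w_{m+2},\dots,w_n,w_1\}^+.$$
These sets are tight, and $v\cup Y\cup Z=V$. Each has odd intersection with $v$, and neither contains $v$.

Now apply (F4) for $t$. Both shores of $\partial Y$ meet the port $v$, so $\partial Y$ has a shore of the second kind at $v$. That shore has odd intersection with $v$, so it is $Y$. The same holds for $Z$. Thus $V=v\cup Y\cup Z$ meets only one port of $t$, a contradiction. ∎

**Theorem 7.** *Starting from any finite multiset of plain cuts, repeated uncrossing of crossing pairs terminates. The final multiset does not depend on the choices made.*

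*Proof.* Uncrossing a crossing pair with $X\cap Y$ odd lowers $\sum|Z||\overline Z|$, summed over the cuts $\partial Z$ of the multiset, by $2|X\setminus Y||Y\setminus X|>0$. So the process terminates.

By Newman's lemma [6], it suffices to show that any two single steps from the same multiset can be continued to a common multiset. This is clear if they use the same pair or disjoint pairs. Otherwise they involve three members $\partial X,\partial Y,\partial Z$. We show that, whichever two of these are uncrossed first, we can continue to the same triple.

We use the following observation from [1]:

($*$) If all pairwise intersections of three tight sets equal the same even set $W$, then $W=\emptyset$.

Indeed, by (F1) every neighbour of a vertex of $W$ lies in all three pairwise unions, and hence in $W$. As $G$ is connected, $W$ is empty.

Choose the shores so that $X\cap Y$ and $X\cap Z$ are odd. If $Y\cap Z$ is even, replace $X$ by $\overline X$. Now all three pairwise intersections have the same parity. Put $W=X\cap Y\cap Z$.

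*Case 1: the pairwise intersections are even.* Complementing all three sets preserves this and changes the parity of $W$. So assume that $W$ is even. Let $X_0=X\setminus(Y\cup Z)$, and define $Y_0,Z_0$ similarly. Three uncrossings, each of sets with even intersection, give
$$(X,Y,Z)\to(X\setminus Y,\;Y\setminus X,\;Z)\to(X_0,\;Y\setminus X,\;Z\setminus(X\setminus Y))\to(X_0,\;Y_0,\;Z_0\cup W).$$
So $Z_0\cup W$ is tight, and by symmetry so are $X_0\cup W$ and $Y_0\cup W$. By ($*$), $W$ is empty. The resulting triple is therefore symmetric in $X,Y,Z$.

*Case 2: the pairwise intersections and $W$ are odd.* Then $U=(X\cap Y)\cup(Y\cap Z)\cup(Z\cap X)$ is odd. Three uncrossings, each of sets with odd intersection, give
$$(X,Y,Z)\to(X\cap Y,\;X\cup Y,\;Z)\to(W,\;X\cup Y,\;(X\cap Y)\cup Z)\to(W,\;U,\;X\cup Y\cup Z).$$
Again the result is symmetric.

*Case 3: the pairwise intersections are odd and $W$ is even.* Applying ($*$) to the three pairwise intersections gives $W=\emptyset$. The complements satisfy the same parity conditions, so $X\cup Y\cup Z=V$. Hence
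$$X\cap Y,\quad \overline X\cap\overline Z,\quad Y\cap Z,\quad \overline X\cap\overline Y,\quad X\cap Z,\quad \overline Y\cap\overline Z$$
form a tight partition. Two classes that are not cyclically consecutive lie in $A\setminus B$ and $B\setminus A$ for some $A,B\in\{X,Y,Z\}$. By (F1), no edge joins them. The quotient has minimum degree at least 2, so it is a 6-cycle.

Refine the partition as far as possible while keeping its quotient a cycle. The resulting torsoid has at least three ports in each of $X$ and $\overline X$. Since $\partial X$ is plain, this case does not occur. ∎

Plainness cannot be dropped. In $C_6$, uncrossing any two of the three nontrivial tight cuts gives two trivial cuts, so any one of the three can survive.

## 6. Proof of Theorem A

Part (1) follows from Lemma 6 and Theorem 7. In particular, $\mathcal C^*$ is canonical. All its cuts are plain by Lemma 5.

Given a torsoid $t$, direct each edge of the tree displaying $\mathcal C^*$ towards its $t$-big shore. Two $t$-big sets intersect, so each node has at most one outgoing edge. Hence there is a unique sink, and all edges point towards it. The sink is an inner node, since singletons are $t$-small. We say that $t$ *lives at* the partition $\mathcal Q$ of this node. Equivalently, all classes of $\mathcal Q$ are $t$-small.

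**Lemma 8.** *If $t$ lives at $\mathcal Q$, then every port $v$ of $t$ lies in a single class of $\mathcal Q$.*

*Proof.* Let $W$ be the union of the classes meeting $v$. Build $W$ from $v$ by adding these classes one at a time. By Lemma 4(a,c), each step unites two $t$-small sets with odd intersection. So $W$ is $t$-small, and it is plain by Lemmas 5 and 6.

Suppose that $W$ is not a single class. Partition $W$ into at least two tight sets that are unions of classes of $\mathcal Q$, using as few sets as possible. Together with $\overline W$, they form a tight partition $\mathcal P$. It has at least four classes by parity, and it is a torso by minimality.

Let $s$ be the torsoid cleaved by $\mathcal P$. Then $\overline W$ contains a port $w$ of $s$, and $W$ contains at least three. A plain set inside a class of $\mathcal P$ is not $s$-big, so it is $s$-small. This applies to $\overline W$ and to every class of $\mathcal Q$. In particular, $s$ also lives at $\mathcal Q$.

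Let $\mathcal X$ be the family of sets that are both $t$-small and $s$-big. As $s$ and $t$ live at the same node, no cut of $\mathcal C^*$ has a shore in $\mathcal X$. We contradict this in four steps.

*Step 1: $v\in\mathcal X$.* Otherwise $v$, being plain, is $s$-small. The construction of $W$ and Lemma 4(a) then make $W$ $s$-small, which is false.

*Step 2: every $X\in\mathcal X$ meets $v$.* Choose classes $Q_1,Q_2,Q_3\subseteq W$ of $\mathcal Q$ that meet three different ports of $s$. They are distinct, since they are $s$-small.

If $\overline X$ had odd intersection with two of them, Lemma 4(a) would give an $s$-small set meeting two ports of $s$. So $X$ has odd intersection with two of them, say $Q_1$ and $Q_2$. The sets $X\cup Q_1$ and $Q_2$ are $t$-small and meet $v$. Their intersection $X\cap Q_2$ is odd, so it meets $v$ by Lemma 4(b).

*Step 3: any $X,Y\in\mathcal X$ have odd intersection.* By Step 2 and Lemma 4(c), $X\cap W$ and $Y\cap W$ are odd. Thus $X\cup W$ and $Y\cup W$ are $t$-small and contain $v$. By Lemma 4(c), their intersection $W\cup(X\cap Y)$ is odd. So $(X\cap Y)\setminus W$ is even.

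The sets $\overline X\cap\overline W$ and $\overline Y\cap\overline W$ are also odd. Thus $\overline X\cup\overline W$ and $\overline Y\cup\overline W$ are $s$-small and contain $w$. Their intersection is odd by Lemma 4(c), so their union is tight. Its complement $X\cap Y\cap W$ is therefore odd. Hence $X\cap Y$ is odd.

*Step 4: uncrossing $\partial X$, where $X\in\mathcal X$, with any plain cut produces a cut with a shore in $\mathcal X$.* Let $Y$ be the $t$-small shore of the other cut. If $X\cap Y$ is odd, then $X\cup Y\in\mathcal X$ by Lemma 4(a).

If $X\cap Y$ is even, then $Y\notin\mathcal X$ by Step 3, so $Y$ is $s$-small. As $\overline X\cap Y$ is odd, $\overline X\cup Y$ is $s$-small. Hence $X\setminus Y\in\mathcal X$.

By Step 1, the initial multiset contains a cut with a shore in $\mathcal X$. By Step 4, so does the final one. This is the desired contradiction. ∎

Let $t$ live at $\mathcal Q$, and put $J=G/\mathcal Q$. For each port $v$, let $\hat v$ be the class containing it. These classes are distinct, since they are $t$-small. Define $B_t=\{\hat v:v\in V(H_t)\}$.

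**Lemma 9.** *The set $B_t$ is a unit of $J$, and $v\mapsto\hat v$ is an isomorphism from $H_t$ to its skeleton.*

*Proof.* By (F4), $\hat v\subseteq v^+$, and each class outside $B_t$ lies in a single set $\varepsilon(uv)$. Let $E_{uv}$ be the set of classes inside $\varepsilon(uv)$. Its size is even, because $\varepsilon(uv)$, $\hat u\cap\varepsilon(uv)$ and $\hat v\cap\varepsilon(uv)$ are even.

Put $J_{uv}=J[E_{uv}\cup\{\hat u,\hat v\}]$. By (F2) and (F3), these graphs are connected and their union is $J$. So $J$ arises from $H_t$ by replacing each edge $uv$ with $J_{uv}$. Since $J$ is 2-connected, each component of $J[E_{uv}]$ attaches to both $\hat u$ and $\hat v$.

We prove two statements.

(i) No hinge separates two vertices of $B_t$.

(ii) If $E_{uv}\neq\emptyset$, then $\{\hat u,\hat v\}$ is a hinge.

*Suppose first that $t$ is noncyclic.* Then $H_t$ is 3-connected. Indeed, suppose that $\{x,y\}$ separates the other vertices into nonempty sets $A,A'$. If these are even, $A\cup\{x\}$ is a nontrivial tight set. If they are odd, they are tight and hence singletons, which forces $H_t=C_4$.

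Deleting two vertices of $J$ destroys at most two elements, vertices or edges, of $H_t$. This leaves $H_t$ connected, giving (i). Three internally disjoint $u$–$v$ paths in $H_t$ lift to $J$, giving (ii).

*Now suppose that $t$ is cyclic.* We claim that no $Q\in E_{uv}$ separates $\hat u$ from $\hat v$ in $J_{uv}$. Otherwise, write $E_{uv}\setminus\{Q\}$ as a disjoint union $A\cup A'$ with no edge between $A\cup\{\hat u\}$ and $A'\cup\{\hat v\}$. By symmetry, assume that $|A|$ is odd. Let $z$ be the other neighbour of $u$ in $H_t$.

The set $A\cup\{\hat u\}\cup E_{zu}\cup\{\hat z\}$ is odd, and every edge leaving it is incident with $Q$ or $\hat z$. So it is tight in $J$. The corresponding tight set of $G$ meets exactly two ports, contrary to (F4). This proves the claim.

Suppose that $\{x,y\}$ separates two vertices of $B_t$. Then $x,y$ do not lie in a common $J_{uv}$, as the rest of the cycle would connect $B_t\setminus\{x,y\}$. By the claim, deleting only one vertex of $E_{uv}$ leaves $\hat u$ and $\hat v$ connected in $J_{uv}$. So $x,y$ must be nonconsecutive vertices of $B_t$. Two other vertices of $B_t$ then separate $x$ from $y$, so $\{x,y\}$ is not a hinge. This gives (i).

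For (ii), one $\hat u$–$\hat v$ path runs around the cycle, and we need two more in $J_{uv}$. If $\hat u,\hat v$ are adjacent, take that edge and a path through $E_{uv}$. Otherwise use the claim and Menger's theorem.

In both cases, (ii) shows that every vertex outside $B_t$ is separated from some vertex of $B_t$ by a hinge. With (i), this makes $B_t$ a unit.

If $uv\in E(H_t)$, then $\hat u,\hat v$ are adjacent or form a hinge. If $uv\notin E(H_t)$, they are nonadjacent, and every component of $J-\hat u-\hat v$ meets $B_t$. By (i), they do not form a hinge. So the skeleton is $H_t$. ∎

*Proof of Theorem A(2).* The map $t\mapsto B_t$ is canonical by construction. By Lemma 9, it remains to show that it is bijective.

Suppose that $s,t$ live at $\mathcal Q$ and $B_s=B_t$. Extend $\mathcal C^*$ to a decomposition, and take a torso $\mathcal P$ of it that cleaves $t$. No class of $\mathcal P$ contains a $t$-big set, so $\mathcal Q$ refines $\mathcal P$ by Lemma 1(a). Each class of $\mathcal P$ therefore contains a member of $B_t=B_s$, and hence a port of $s$. Thus $\mathcal P$ also cleaves $s$, and $s=t$ by Theorem 0. So the map is injective.

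In a tree with leaf set $V$, the sum of $\deg-2$ over the inner nodes is $|V|-2$. Apply this to the tree of any decomposition. The torsos cleaving $t$ contribute $|V(H_t)|-2$ in total, by Theorem 0 and (F5). Hence
$$\sum_t(|B_t|-2)=|V|-2.$$
Apply it instead to the tree of $\mathcal C^*$, and use Tutte's theorem in each part. This gives $\sum_B(|B|-2)=|V|-2$, where $B$ ranges over all units of all parts. Every unit has at least three vertices, so every unit is some $B_t$. ∎

*Proof of Theorem A(3).* Let $\partial X\in\mathcal C^*$ be nontrivial. Then $X$ is a vertex of one part, and $\overline X$ is a vertex of a neighbouring part. In the Tutte tree of the first part, the nodes containing $X$ form a subtree whose leaves are units. This subtree has even diameter, so it has a unique central node. Join this node to the central node defined by $\overline X$ in the other part.

Doing this for all nontrivial cuts joins the Tutte trees along the tree of $\mathcal C^*$. The result is a tree, and no choice was made. By (2), its unit nodes are the torsoids. ∎

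## 7. Partial orders and the proof of Theorem C

Let $(P,<)$ be a nonempty partially ordered set. Define a graph $G_P$ with vertices $a,b$, and $p',p''$ for each $p\in P$. Its edges are
$$ab,\qquad ap',\ p'p'',\ p''b\quad(p\in P),\qquad p''q'\quad(p<q).$$
Let $M_0$ consist of $ab$ and all edges $p'p''$. This bipartite graph corresponds to the digraph of the order with one extra vertex joined to all others in both directions. The construction is close to the source–sink model of [2].

The $M_0$-alternating cycles are the cycles $a\,p_1'p_1''\cdots p_k'p_k''\,b\,a$ with $p_1<\dots<p_k$. They cover all edges, so $G_P$ is matching covered. Every other member of $\mathcal M$ differs from $M_0$ on exactly one such cycle.

Let $\partial X$ be tight. Suppose its $M_0$-edge is $p'p''$, and choose the shore with $a,b\notin X$. If $q',q''\in X$ for some $q\ne p$, then one matching contains the three cut edges $aq'$, $q''b$ and $p'p''$. So this cut is trivial.

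A cut whose only $M_0$-edge is $ab$ has a shore
$$X_D=\{a\}\cup\{p',p'':p\in D\}$$
for some $D\subseteq P$. The list of alternating cycles shows that $X_D$ is tight exactly when $D$ is a down-set.

Thus the nontrivial tight cuts of $G_P$ correspond to the nonempty proper down-sets of $P$. Two such cuts are nested exactly when the down-sets are comparable. This has two consequences for finite $P$.

* The decompositions of $G_P$ correspond to the linear extensions of $P$. So the arrangements in Theorem B include the linear extensions of every finite order.
* For a two-element antichain, the two nontrivial tight cuts cross and are exchanged by an automorphism. So tight cuts alone, without hinges, would not suffice in Theorem A.

*Proof of Theorem C.* Let $P=\mathbb Q^2$ with the product order. Any two vertices of the form $p'$ have infinitely many common neighbours. The vertex $a$ and each $q''$ have infinitely many neighbours of the form $p'$. The vertex $b$ has infinitely many neighbours of the form $q''$. Hence $G_P$ remains connected after deleting any finite set of vertices.

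Let $D$ be a nonempty proper down-set. For any two points of $P$, some third point is incomparable with both. So there are incomparable points $p\in D$ and $q\notin D$. Write
$$\{p,q\}=\{(x_1,y_2),(x_2,y_1)\}\quad\text{with }x_1<x_2\text{ and }y_1<y_2.$$
Let $f$ be the increasing affine bijection of $\mathbb Q$ with $f(x_i)=y_i$ for $i=1,2$. Then $(x,y)\mapsto(f^{-1}(y),f(x))$ is an automorphism of $P$ that exchanges $p$ and $q$. It maps $D$ to a down-set incomparable with $D$. The induced automorphism of $G_P$ preserves $M_0$ and the colour classes, and it maps $\partial X_D$ to a cut crossing $\partial X_D$. ∎
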